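# A Short Proof and a Correction of the Covert Capacity Region of Alarm Two-Way Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the covert capacity region that Erdoğan, Kann, Nosratinia, and Bloch stated for physically-degraded alarm two-way channels. The code consists of two point-to-point codes whose symbols are interleaved in a secret order, and its analysis rests on one elementary random coding lemma. We also show that the original statement needs a correction. For keyless codes under the exact relative entropy constraint, it is false on some channels, because even a tiny probability of alarm makes the relative entropy infinite. We prove the entire region, with a matching converse, under either of two amendments. In the first, the constraint is unchanged and the users share a secret seed whose length grows arbitrarily slowly. In the second, the code is keyless and the constraint holds after discarding an event of probability $o(1/n)$.

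## I. Introduction

Encryption conceals what a message says, but not that it was sent. Concealing the transmission itself is subject to the square-root law [2], which allows only $O(\sqrt n)$ nats in $n$ channel uses. For discrete memoryless channels the optimal constant is known [3], [4]. No key is needed if the receiver has a relative entropy advantage over the eavesdropper [4].

When there are several users, they must also decide how to share the covertness budget. This has been settled for multiple-access channels [5] and some broadcast channels [6]. Marton's bound has recently been evaluated in the covert regime with an unrestricted key [7]. Randomized timing is a familiar resource, both for secrecy over two-way channels [8] and for covertness [9].

We consider the alarm two-way channels of Erdoğan, Kann, Nosratinia, and Bloch [1], in which simultaneous transmissions can reveal the users with certainty. Their main result [1, Theorem V.2] identifies a capacity region $\mathcal C$ that is in general larger than the public time-sharing region. Its proof, the only one we know of, uses a sparse auxiliary variable, superposition coding, message splitting, and block Markov chaining. Our contributions are:

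1. a short proof that $\mathcal C$ is the capacity region when the users share a seed of arbitrarily slowly growing length;
2. a keyless version, in which an event of probability $o(1/n)$ is disregarded;
3. a proof that some amendment is unavoidable, since the theorem is false as printed.

The simplification comes from one observation. Ordinary time-sharing is set aside in [1, Section IV-A and Appendix I] because the information density of the schedule does not concentrate. Concentration is not needed. The likelihood ratio of the *entire* schedule has a bounded second moment, so choosing among $K$ random schedules hides the schedule up to an error $O(1/K)$. The two messages can then be handled as separate point-to-point problems.

The region, the use of a hidden schedule, and the idea of deriving it from an earlier message are due to [1]. Our random coding lemma combines Hayashi's resolvability bound [10], [11, Theorem 14] with a weak form of Gallager's bound [12]. Averaging the covertness metric over the codebook and coupling with an error-free protocol are standard devices; see, e.g., [13] and [14], respectively. The converse follows [1], [3], and uses ideas from [15], [16]. Apart from textbook facts about entropy, everything needed is proved below.

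Sections II and III give the notation and the model. Section IV states the random coding lemmas, Section V the results, and Section VI their proofs. The appendices prove three short lemmas.

## II. Notation

Alphabets are finite and logarithms are natural. We write $\mathbb D$, $\mathbb I$, $\mathbb H$, and $\mathbb V$ for relative entropy, mutual information, entropy, and total variation distance, and $h_b$ for the binary entropy. Also, $\chi_2(P\|R)=\sum (P-R)^2/R$ and $\bar\lambda=1-\lambda$.

We use three standard facts. First, if $P=R(1+f)$ and $R$ are distributions with $\max|f|=O(n^{-1/2})$, Taylor's formula gives
$$
\mathbb D(P\|R)=\tfrac12\textstyle\sum Rf^2+O(n^{-3/2}).\tag{1}
$$
Second, for random variables $(C,Z)$ and any distribution $R$,
$$
\mathbb E_C\,\mathbb D(P_{Z|C}\|R)=\mathbb I(C;Z)+\mathbb D(P_Z\|R).\tag{2}
$$
Third, if $P^n$ has marginals $P_1,\dots,P_n$, then
$$
\mathbb D(P^n\|R^{\otimes n})\ge\textstyle\sum_t\mathbb D(P_t\|R)\ge n\,\mathbb D\big(\frac1n\sum_tP_t\,\big\|\,R\big).\tag{3}
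$$

## III. Two-Way Covert Communication Model

A memoryless channel has inputs $X_1,X_2\in\{0,1\}$. It delivers $Y_i$ to User $i$ and $Z$ to an eavesdropper. Under inputs $(x_1,x_2)$, the law of $Y_i$ is $P^{(i)}_{x_1x_2}$ and that of $Z$ is $Q_{x_1x_2}$. The input $0$ represents silence. Set
$$
D_1=\mathbb D\big(P^{(2)}_{10}\big\|P^{(2)}_{00}\big),\quad D_2=\mathbb D\big(P^{(1)}_{01}\big\|P^{(1)}_{00}\big),\quad \Delta_1=\mathbb D(Q_{10}\|Q_{00}),\quad \Delta_2=\mathbb D(Q_{01}\|Q_{00}).
$$

**Definition III.1** ([1])**.** The channel is a *physically-degraded alarm two-way channel* if:

- some symbol $*$ has positive probability under $Q_{11}$ and zero probability under $Q_{00},Q_{10},Q_{01}$;
- $Q_{10},Q_{01}\ll Q_{00}$, and $Q_{00}$ is not a convex combination of $Q_{10}$ and $Q_{01}$;
- $D_i>\Delta_i$ for $i=1,2$.

We consider only such channels. On the support of $Q_{00}$, define
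$$
v_1=Q_{10}/Q_{00}-1,\qquad v_2=Q_{01}/Q_{00}-1,\qquad \|f\|^2=\textstyle\sum_zQ_{00}(z)f(z)^2 .
$$
Both $v_i$ have mean zero under $Q_{00}$, and for every $\lambda\in[0,1]$,
$$
\chi_2(\lambda Q_{10}+\bar\lambda Q_{01}\|Q_{00})=\|\lambda v_1+\bar\lambda v_2\|^2>0.\tag{4}
$$

User $i$ holds a message $W_i$, uniform on $M_i$ values. Both users know a seed $S$, uniform on $K$ values, that the eavesdropper does not know. These three variables are independent. At time $t\le n$, User $i$ sends $X_{i,t}=f_{i,t}(W_i,S,Y_i^{t-1})$, where $f_{i,t}$ is deterministic and public. Each user then estimates the other's message from $(W_i,S,Y_i^n)$. Let $P_e$ be the probability that either estimate is wrong, and let $\widehat Q^n$ be the law of $Z^n$. A code is *keyless* if $K=1$.

**Definition III.2.** Fix $\delta>0$. A sequence of codes *achieves* $(r_1,r_2)\in\mathbb R_+^2$ if $P_e\to0$ and $\liminf_n \log M_i/\sqrt{n\delta}\ge r_i$ for $i=1,2$. It is *covert* if
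$$
\limsup_n\mathbb D(\widehat Q^n\|Q_{00}^{\otimes n})\le\delta .
$$
It is *nearly covert* if there are distributions $\widetilde Q^n$ with
$$
\mathbb V(\widehat Q^n,\widetilde Q^n)=o(1/n),\qquad \limsup_n\mathbb D(\widetilde Q^n\|Q_{00}^{\otimes n})\le\delta .
$$

The model of [1] is that of covert keyless codes. Covert codes are nearly covert. Replacing $\widehat Q^n$ by $\widetilde Q^n$ changes the error probabilities of any detector by $o(1/n)$.

## IV. Preliminaries: Random Codebooks

Fix an input law $P_X$ and a channel $P_{Y|X}$ with output law $P_Y$. Define
$$
\phi(s)=\mathbb E\left[\left(\frac{P_{Y|X}(Y|X)}{P_Y(Y)}\right)^{s}\right].
$$
Let $C$ be a codebook of $M$ independent words with law $P_X^{\otimes m}$. Send a uniformly chosen word, and let $Y^m$ be the output. Let $\epsilon$ be the error probability of maximum-likelihood decoding, averaged over $C$.

**Lemma IV.1.** For $0<s\le1$,
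$$
\mathbb I(C;Y^m)\le s^{-1}M^{-s}\phi(s)^m,\qquad \epsilon\le M^{s}\phi(-s)^m .
$$

*Proof:* See Appendix A. ∎

For sparse inputs, both bounds have the same threshold. This recovers the point-to-point thresholds of [4].

**Lemma IV.2.** Fix a binary-input channel with output laws $R_0,R_1$, and let $d=\mathbb D(R_1\|R_0)\le\infty$. Let $P_X$ be Bernoulli$(p)$, where $p\to0$, $mp\to\infty$, and $\log M/(mp)\to\gamma\in(0,\infty)$.

- If $\gamma<d$, then $\epsilon\le e^{-\Omega(mp)}$.
- If $\gamma>d$, then $\mathbb I(C;Y^m)\le e^{-\Omega(mp)}$.

*Proof:* See Appendix B. ∎

## V. Main Results

The region of [1, Theorem V.2] is
$$
\mathcal C=\bigcup_{\lambda\in[0,1]}\big\{(r_1,r_2)\in\mathbb R_+^2:\ r_1\le\lambda c_\lambda D_1,\ r_2\le\bar\lambda c_\lambda D_2\big\},\qquad c_\lambda=\sqrt{\frac{2}{\chi_2(\lambda Q_{10}+\bar\lambda Q_{01}\|Q_{00})}} .
$$
If $D_i=\infty$, we read the constraint on $r_i$ as absent. By (4), $(r_1,r_2)\in\mathcal C$ exactly when $r_i\le a_iD_i$, $i=1,2$, for some $(a_1,a_2)$ in the compact convex set
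$$
\mathcal A=\{a\in\mathbb R_+^2:\ \|a_1v_1+a_2v_2\|^2\le2\}.
$$

We first explain why the model of [1] must be amended.

**Theorem V.1.** Suppose that every pair $(y_1,y_2)$ has positive probability under every input pair. Then every $(r_1,r_2)$ achieved by covert keyless codes satisfies
$$
\frac{\|v_1\|}{D_1}\,r_1+\frac{\|v_2\|}{D_2}\,r_2\le\sqrt2 .\tag{5}
$$

*Proof:* See Section VI-A. ∎

The triangle (5) is the public time-sharing region of [1, Theorem V.1]. By the strict triangle inequality, $\mathcal C$ is larger unless $v_1$ is a positive multiple of $v_2$.

Two steps in [1] account for the discrepancy. First, the block Markov scheme needs a common secret message in its first block, with length of order $n^{1/4}$, and none is supplied. Second, later common messages may be decoded incorrectly. The users can then collide, which makes the relative entropy infinite, whereas [1, Lemma VI.8] bounds it by a finite quantity.

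**Theorem V.2.** For every physically-degraded alarm two-way channel and every $\delta>0$, the following hold.

1. For any prescribed seed sizes $K=K_n\to\infty$, the set of pairs achieved by covert codes is $\mathcal C$.
2. The set of pairs achieved by nearly covert keyless codes is $\mathcal C$.

No pair outside $\mathcal C$ is achieved by nearly covert codes, whatever their seed sizes.

*Proof:* See Sections VI-B and VI-C. ∎

The last assertion contains the converse of [1, Theorem V.2] in its original form. Part 1 needs far less initial secrecy than the scheme of [1] implicitly uses.

We illustrate both theorems with an example. Let $Z\in\{1,2,3,*\}$. Let $Q_{00}$ be uniform on $\{1,2,3\}$, and let $Q_{10},Q_{01},Q_{11}$ be the point masses at $1,2,*$, respectively. Each user receives the other's input through an independent binary symmetric channel with crossover probability $0.1$. Then
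$$
D_1=D_2=D=1.6\log3>\log 3=\Delta_1=\Delta_2,\qquad v_1=(2,-1,-1),\qquad v_2=(-1,2,-1).
$$
Hence $\|v_i\|^2=2$ and $c_{1/2}=2$. The region $\mathcal C$ contains $(D,D)$, while (5) gives $r_1+r_2\le D$. This is a counterexample to [1, Theorem V.2] as printed. Either amendment doubles the maximum symmetric throughput on this channel.

## VI. Proofs of Main Results

For a given code, let $\mu_{x_1x_2}=\frac1n\sum_t\mathbb P(X_{1,t}=x_1,X_{2,t}=x_2)$, and define the normalized weights
$$
\big(a_1^{(n)},a_2^{(n)}\big)=\sqrt{n/\delta}\;(\mu_{10},\mu_{01}).
$$
Both converse arguments use the following bound.

**Lemma VI.1.** If a sequence of codes achieves $(r_1,r_2)$ and $\mu_{11}=O(1/n)$, then $r_i\le D_i\liminf_n a_i^{(n)}$ whenever $D_i<\infty$.

*Proof:* See Appendix C. ∎

### A. Proof of Theorem V.1

For large $n$, $\mathbb D(\widehat Q^n\|Q_{00}^{\otimes n})$ is finite. The symbol $*$ therefore has probability zero, and so does the event $X_{1,t}=X_{2,t}=1$ for each $t$.

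By hypothesis, every tuple $(w_1,y_1^{t-1},w_2,y_2^{t-1})$ has positive probability. If $f_{1,t}$ and $f_{2,t}$ each took the value $1$ somewhere, a collision would thus have positive probability. So one of them is identically zero.

Let $i$ be the other user, and put $\pi_t=\mathbb P(X_{i,t}=1)$. The law of $Z_t$ is $\widehat Q_t=Q_{00}(1+\pi_tv_i)$. Apply the inequality $\mathbb D(P\|R)\ge\mathbb E_Pg-\log\mathbb E_Re^g$ with $g=\theta v_i/\|v_i\|$ and $\theta=\sqrt{2\delta/n}$. Uniformly in $t$,
$$
\mathbb D(\widehat Q_t\|Q_{00})\ge\theta\pi_t\|v_i\|-\theta^2/2-O(\theta^3).
$$
Summing over $t$ and using (3) gives
$$
\delta+o(1)\ge\sqrt2\,\delta\big(a_1^{(n)}\|v_1\|+a_2^{(n)}\|v_2\|\big)-\delta .
$$
The $D_i$ are finite by hypothesis, so Lemma VI.1 yields (5). ∎

### B. Achievability Proof of Theorem V.2

**Proposition VI.2.** Let $a\in\mathcal A$ with $a_1,a_2>0$, and let $\Delta_i<\gamma_i<D_i$. Then $(a_1\gamma_1,a_2\gamma_2)$ is achievable in the settings of both parts of Theorem V.2.

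Every point of $\mathcal C$ is a limit of points dominated by such pairs. The achievable sets are closed, by a diagonal argument, so the proposition suffices.

*Proof:* Appending silent slots affects neither reliability nor covertness, so we may assume $n=2m$.

*a) Random codebook generation and decoder:* Set
$$
p_i=2a_i\sqrt{\delta/n},\qquad M_i=\lceil e^{\gamma_imp_i}\rceil .
$$
Then $mp_i=a_i\sqrt{n\delta}$, and the throughputs tend to $a_i\gamma_i$. Draw three independent codebooks $\mathbf C=(C_0,C_1,C_2)$ of length $m$ with i.i.d. entries:

- $C_0$ has $K$ words with Bernoulli$(1/2)$ entries;
- $C_i$, for $i=1,2$, has $M_i$ words with Bernoulli$(p_i)$ entries.

Divide the $n$ slots into $m$ consecutive pairs, and let $U^m=C_0(S)$. In pair $j$, User 1 owns the first slot if $U_j=0$ and the second slot if $U_j=1$. User 2 owns the remaining slot. User $i$ sends $C_i(W_i)$ in its own slots and is silent elsewhere, so collisions never occur. Each user applies maximum-likelihood decoding to the outputs in the other user's slots.

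*b) Channel reliability analysis:* User 2 observes $C_1(W_1)$ through the channel $(P^{(2)}_{00},P^{(2)}_{10})$, and the situation of User 1 is symmetric. Since $\gamma_i<D_i$, Lemma IV.2 gives
$$
\mathbb E_{\mathbf C}P_e\le e^{-\Omega(\sqrt n)}.\tag{6}
$$

*c) Channel resolvability analysis:* Let $T_i^m$ be the eavesdropper's outputs in the slots of User $i$. The pairs $(C_0,S)$, $(C_1,T_1^m)$, and $(C_2,T_2^m)$ are independent, and $Z^n$ is obtained by interleaving $T_1^m$ and $T_2^m$ according to $C_0(S)$. By the chain rule and data processing,
$$
\begin{aligned}
\mathbb I(\mathbf C;Z^n)&\le\mathbb I(C_0;Z^n)+\mathbb I(C_1,C_2;S,T_1^m,T_2^m\,|\,C_0)\\
&=\mathbb I(C_0;Z^n)+\mathbb I(C_1;T_1^m)+\mathbb I(C_2;T_2^m).
\end{aligned}\tag{7}
$$
Since $\gamma_i>\Delta_i$, the last two terms vanish by Lemma IV.2.

For the first term, note that after averaging over $C_i$, the sequence $T_i^m$ is i.i.d. with law $A_i=Q_{00}(1+p_iv_i)$. Read in pairs, $Z^n$ is therefore the output of the memoryless channel
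$$
R_0=A_1\times A_2,\qquad R_1=A_2\times A_1
$$
with input $C_0(S)$. Put $\bar R=(R_0+R_1)/2$. Since $R_u/\bar R=1+O(n^{-1/2})$, this channel with uniform input has
$$
\phi(1)=1+\tfrac12\chi_2(R_0\|\bar R)+\tfrac12\chi_2(R_1\|\bar R)=1+O(1/n).
$$
Lemma IV.1 with $s=1$ gives
$$
\mathbb I(C_0;Z^n)\le\frac{(1+O(1/n))^m}{K}=O(1/K).
$$
As $K\to\infty$, (7) shows that $\mathbb I(\mathbf C;Z^n)\to0$.

*d) Covertness:* Averaged over all three codebooks, $Z^n$ has law $\bar R^{\otimes m}$. Put
$$
h=\tfrac12(p_1v_1+p_2v_2)=\sqrt{\delta/n}\,(a_1v_1+a_2v_2).
$$
Then
$$
\frac{\bar R(z,z')}{Q_{00}(z)Q_{00}(z')}=1+h(z)+h(z')+O(1/n).
$$
Since $h$ has mean zero, (1) gives $\mathbb D(\bar R\|Q_{00}^{\otimes2})=\|h\|^2+O(n^{-3/2})$. By (2),
$$
\mathbb E_{\mathbf C}\,\mathbb D(\widehat Q^n\|Q_{00}^{\otimes n})=\mathbb I(\mathbf C;Z^n)+m\,\mathbb D(\bar R\|Q_{00}^{\otimes2})=\frac\delta2\|a_1v_1+a_2v_2\|^2+o(1)\le\delta+o(1).\tag{8}
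$$

*e) Identification of a specific code:* By (6) and (8), some realization of $\mathbf C$ satisfies
$$
\mathbb D(\widehat Q^n\|Q_{00}^{\otimes n})+n^2P_e\le\delta+o(1).
$$
Both terms are nonnegative, so these codes are covert and reliable. This proves achievability in Part 1.

*f) Removing the seed:* For Part 2, User 1 sends the seed in a short preamble. Set
$$
K=n,\qquad \ell=\lceil n^{3/4}\rceil,\qquad p=n^{-1/2},\qquad J=\lceil e^{\gamma_1\ell p}\rceil .
$$
Enlarge the message of User 1 to $(S,W',W_1)$, with $W'$ uniform on $J$ values. Draw an independent codebook $C_3$ of $KJ$ words of length $\ell$ with i.i.d. Bernoulli$(p)$ entries.

User 1 first sends $C_3(S,W')$ while User 2 is silent. User 2 decodes it by maximum likelihood, obtaining in particular an estimate $\widehat S$. The users then run the code of step a), with seeds $S$ and $\widehat S$, respectively. This code is deterministic and keyless, and its length is $n+\ell=n(1+o(1))$.

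Consider the ideal protocol in which User 2 uses $S$ in place of $\widehat S$. For fixed codebooks, let $\widetilde Q$ be its output law at the eavesdropper, and let $\eta$ be the probability that any of its three decoding steps fails. The two protocols can be coupled to agree whenever $\widehat S=S$. The actual protocol therefore satisfies
$$
P_e\le\eta,\qquad \mathbb V(\widehat Q^{n+\ell},\widetilde Q)\le\eta .
$$
Since $\log(KJ)/(\ell p)\to\gamma_1<D_1$, Lemma IV.2 and (6) give $\mathbb E\eta\le e^{-\Omega(n^{1/4})}$.

In the ideal protocol with fixed codebooks, the outputs of the preamble and of the main block are independent given $S$. Let $B_k$ be the law of the former given $S=k$. The unconditional law of the latter is the $\widehat Q^n$ of (8). The chain rule, conditioning on the main block, and convexity give
$$
\mathbb D\big(\widetilde Q\,\big\|\,Q_{00}^{\otimes(n+\ell)}\big)\le\mathbb D(\widehat Q^n\|Q_{00}^{\otimes n})+\frac1K\sum_k\mathbb D(B_k\|Q_{00}^{\otimes\ell}).
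$$
Each $B_k$ is generated by a random codebook of $J$ words, and $\gamma_1>\Delta_1$. By (2), Lemma IV.2, and (1),
$$
\mathbb E\,\mathbb D(B_k\|Q_{00}^{\otimes\ell})\le e^{-\Omega(\ell p)}+O(\ell p^2)=o(1),
$$
and this expectation does not depend on $k$. Together with (8), this shows that some choice of the four codebooks satisfies
$$
\mathbb D\big(\widetilde Q\,\big\|\,Q_{00}^{\otimes(n+\ell)}\big)+n^2\eta\le\delta+o(1).
$$
Thus $\eta=O(n^{-2})$, and the codes are reliable and nearly covert. ∎

### C. Converse Proof of Theorem V.2

Consider nearly covert codes that achieve $(r_1,r_2)$, with arbitrary seed sizes.

*a) Relative entropy analysis:* The time-averaged marginal of $\widehat Q^n$ is $\sum\mu_{x_1x_2}Q_{x_1x_2}$. It is within total variation distance $o(1/n)$ of the time-averaged marginal $Q'$ of $\widetilde Q^n$. By (3),
$$
n\,\mathbb D(Q'\|Q_{00})\le\delta+o(1).\tag{9}
$$
In particular, $Q'\ll Q_{00}$ for large $n$. Hence $Q'(*)=0$, which forces $\mu_{11}=o(1/n)$. It follows that
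$$
Q'/Q_{00}-1=\sqrt{\delta/n}\,\big(a_1^{(n)}v_1+a_2^{(n)}v_2\big)+o(1/n).
$$
By (9) and Pinsker's inequality, the left side is $O(n^{-1/2})$. We may therefore apply (1) to (9), which gives
$$
\big\|a_1^{(n)}v_1+a_2^{(n)}v_2\big\|^2\le2+o(1).
$$

*b) Throughput analysis:* The minimum of (4) over $\lambda\in[0,1]$ is positive, so $a^{(n)}$ is bounded. A subsequence converges to some $a\in\mathcal A$. Lemma VI.1 gives $r_i\le a_iD_i$ for each finite $D_i$, and thus $(r_1,r_2)\in\mathcal C$. ∎

## Appendix A: Proof of Lemma IV.1

By symmetry, assume that the first word is sent. Put
$$
L_j=\frac{P_{Y|X}^{\otimes m}(Y^m|C(j))}{P_Y^{\otimes m}(Y^m)}.
$$
Then $\mathbb EL_1^{\pm s}=\phi(\pm s)^m$. Given $(C(1),Y^m)$, each $L_j$ with $j\ne1$ has mean $1$. Jensen's inequality and the bound $\log(1+x)\le x^s/s$ give
$$
\mathbb I(C;Y^m)=\mathbb E\log\frac1M\sum_jL_j\le\mathbb E\log\Big(1+\frac{L_1}M\Big)\le\frac{\phi(s)^m}{sM^s}.
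$$
A decoding error requires $\sum_{j\ne1}L_j\ge L_1$. By Markov's inequality, the conditional probability of this event is at most $\min(1,M/L_1)\le(M/L_1)^s$. Taking expectations proves the second bound. ∎

## Appendix B: Proof of Lemma IV.2

Suppose first that $d<\infty$. For fixed $s\in(-1,1)$, expand in $p$, with sums taken over the support of $R_0$:
$$
\phi(s)=\sum_y\frac{(1-p)R_0^{1+s}+pR_1^{1+s}}{((1-p)R_0+pR_1)^s}=1+p\,\psi(s)+o(p),\qquad \psi(s)=\sum_yR_1^{1+s}R_0^{-s}-1 .
$$
Hence
$$
M^{-s}\phi(s)^m=\exp\big(mp\,[\psi(s)-s\gamma+o(1)]\big).
$$
Since $\psi(0)=0$ and $\psi'(0)=d$, we have $\psi(s)-s\gamma=s(d-\gamma)+O(s^2)$. This is negative for small $s>0$ if $\gamma>d$, and for small $s<0$ if $\gamma<d$. Lemma IV.1 gives both claims.

If $d=\infty$, let $\beta>0$ be the mass of $R_1$ outside the support of $R_0$, and take $s<0$. Those outputs contribute $\beta p^{1-s}=o(p)$ to $\phi(s)$. The coefficient of $p$ becomes $\psi(s)+s\beta$, which tends to $-\beta$ as $s\uparrow0$. The exponent is again negative for small $s<0$. ∎

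## Appendix C: Proof of Lemma VI.1

Let $(X_1,X_2,Y_2)$ be the inputs and the output of User 2 at a uniformly random time, so that $(X_1,X_2)$ has law $\mu$. The input $X_{2,t}$ is a function of $(W_2,S,Y_2^{t-1})$, and the channel is memoryless. Fano's inequality and the chain rule therefore give
$$
\begin{aligned}
(1-P_e)\log M_1-\log2&\le\mathbb I(W_1;Y_2^n|W_2,S)\\
&\le\sum_t\big[\mathbb H(Y_{2,t}|X_{2,t})-\mathbb H(Y_{2,t}|X_{1,t},X_{2,t})\big]\le n\,\mathbb I(X_1;Y_2|X_2).
\end{aligned}
$$
By (2) with $R=P^{(2)}_{00}$, the event $X_2=0$ contributes at most $\mu_{10}D_1$ to $\mathbb I(X_1;Y_2|X_2)$. The event $X_2=1$ contributes at most
$$
\mathbb P(X_2=1)\,\mathbb H(X_1|X_2=1)=\mathbb H\big(\mathbf 1\{X_1=X_2=1\}\,\big|\,X_2\big)\le h_b(\mu_{11})=O\Big(\frac{\log n}n\Big).
$$
Thus $(1-P_e)\log M_1\le a_1^{(n)}D_1\sqrt{n\delta}+O(\log n)$. Dividing by $\sqrt{n\delta}$ proves the claim for $i=1$, and the case $i=2$ is symmetric. ∎
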